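\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\keyword}[1]{\textbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{A Kochen-Specker system in dimension $d$\\
       has at least $3d+3$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kochen-Specker (KS) system is a finite set of vectors in~$\C^d$
that cannot be colored with $0$ and~$1$ so that every orthonormal basis
in it contains a~$1$, while no two orthogonal vectors are both~$1$.
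The least size of such a system is known only in dimensions four and six,
in both cases with the aid of a computer.
In general, the best lower bound has been $\lfloor 3d/2\rfloor+11$,
and the best constructions use about $7d/2$ vectors.

We prove that a KS system has at least $3d+3$ vectors.
This determines the minimum, asymptotically, to within a factor~$7/6$.
The bound is new for every $d\geq 7$ and is attained for $d=6$.
Our proof covers all $d\geq5$ and uses no computer.
Its core is the inequality $n\geq 3dN/(N-1)$ between the number~$n$
of vectors and the number~$N$ of bases,
which is sharp in every dimension divisible by six.
\end{abstract}

\section{Introduction}

\subsection{The experiment}

Send a photon through an adjustable interferometer with $d$~paths,
and put a detector behind each exit.
In the absence of losses, exactly one detector clicks.
In quantum mechanics, a setting of the interferometer
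is an orthonormal basis of~$\C^d$, with one vector for each detector.
The same vector occurs in many settings,
and its probability to click is the same in all of them.

Suppose that the click itself were fixed in advance, for each vector
and regardless of the setting.
Write $1$ on the vectors that would click and $0$ on the others.
Every basis then contains exactly one~$1$.
Two orthogonal vectors extend to a basis, so they are not both~$1$.
Kochen and Specker~\cite{ks} showed that for $d\geq3$
finitely many vectors suffice to refute this.

\begin{dfn}
Let $V$ be a finite set of unit vectors in~$\C^d$, no two proportional.
A \keyword{basis} of~$V$ is a set of $d$ pairwise orthogonal vectors of~$V$.
A \keyword{coloring} of~$V$ is a map $V\to\{0,1\}$ under which
\begin{enumerate}
\item two orthogonal vectors never both receive~$1$, and
\item every basis of~$V$ contains a vector that receives~$1$.
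\end{enumerate}
If there is no coloring, $V$ is a \keyword{Kochen-Specker (KS) system}.
For $d\geq 3$ we write $m_d$ for the least size of a KS system in~$\C^d$.
\end{dfn}

A KS system of real vectors is also a KS system in~$\C^d$,
so lower bounds on~$m_d$ apply to real systems as well.

Most work on~$m_d$ has treated one dimension at a time.
In~$\R^3$ the smallest known system, due to Conway and Kochen,
has 31 vectors~\cite{peres}.
Exhaustive searches raised the lower bound to 18~\cite{aow},
to 22 by Uijlen and Westerbaan~\cite{uw},
to 24~\cite{kps,lbg} and recently to 25~\cite{lg}.
In dimension four there is a system of 18 vectors~\cite{ceg96},
and in dimension six one of 21 vectors~\cite{lbpc}.
Building on work of Xu, Chen and G\"uhne~\cite{xcg},
Bu, Wu and Xu~\cite{bwx} gave computer-aided proofs that
\[
  m_3\geq25,\qquad m_4=18,\qquad m_5\geq19,\qquad m_6=21 .
\]
They also obtained the general bound $m_d\geq\lfloor 3d/2\rfloor+11$.
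In the other direction, Zimba and Penrose~\cite{zp} showed that
$m_{d+d'}\leq m_d+m_{d'}$.
Applied to the system of 21 vectors, this gives $m_d\leq 7d/2+O(1)$.

\subsection{Overview}

Our main result closes three quarters of the asymptotic gap
between these bounds.

\begin{thm}\label{thm:main}
Let $d\geq5$.
Every set of at most $3d+2$ pairwise non-proportional unit vectors in~$\C^d$
has a coloring in which at most three vectors receive~$1$.
In particular, $m_d\geq 3d+3$.
\end{thm}

By the results quoted above, $m_d\geq 3d+3$ also holds for $d=3$ and $d=4$.
The table compares the bounds in some dimensions divisible by six.
\begin{center}
\begin{tabular}{l|rrrrr}
$d$ & 6 & 12 & 18 & 24 & 60\\ \hline
lower bound of \cite{bwx} & 21 & 29 & 38 & 47 & 101\\
Theorem~\ref{thm:main} & 21 & 39 & 57 & 75 & 183\\
construction \cite{lbpc,zp} & 21 & 42 & 63 & 84 & 210
\end{tabular}
\end{center}
The theorem improves the lower bound for every $d\geq7$.
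For $d=6$ it recovers the value of~\cite{bwx} by a proof
that can be checked by hand.
It does not improve the known bounds for $d\leq5$.

In Subsection~\ref{sec:families} we pass from KS systems to lists of bases.
In Section~\ref{sec:tradeoff} we show that a KS system with $n$~vectors
and $N$~bases satisfies $N(n-3d)\geq n$.
This already gives $n>3d$,
and it says that $n$ can be close to~$3d$ only if $N$ is large.
In Section~\ref{sec:ilb} we bound the number of bases that are really needed,
and deduce Theorem~\ref{thm:main}.

\subsection{Blocked families}\label{sec:families}

Throughout, inner products are linear in the second argument,
and we use one fixed unit vector for each ray.

\begin{dfn}
A \keyword{family} in dimension~$d$ is a non-empty list $B_1,\dots,B_N$
of orthonormal bases of a $d$-dimensional complex Hilbert space.
Repetitions are allowed.
We write $V=B_1\cup\dots\cup B_N$ and $n=\#V$.
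The \keyword{label} of $v\in V$ is $L(v)=\{i;\ v\in B_i\}$,
and its \keyword{multiplicity} is $\mu(v)=\#L(v)$.
Two distinct vectors are \keyword{neighbors} if they are \emph{not} orthogonal.
\end{dfn}

Neighbors cannot lie in a common basis, so their labels are disjoint.

\begin{dfn}
A \keyword{transversal} of a family is a set of pairwise neighbors in~$V$
that meets every~$B_i$.
A family is \keyword{blocked} if it has no transversal
of at most three vectors.
\end{dfn}

A transversal meets every~$B_i$ exactly once.
If the family lists all bases of some set of vectors,
then we get a coloring of that set by writing~$1$ on a transversal
and $0$ elsewhere.
A set without bases can be colored~$0$ everywhere. Hence:

\begin{fact}\label{fact:blocked}
If a set of vectors has no coloring with at most three~$1$'s,
then its bases form a blocked family.
This applies in particular to every KS system.
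\end{fact}

The \keyword{components} of a family are the connected components
of the graph on~$V$ in which neighbors are joined.
The family is \keyword{connected} if it has only one.

\begin{prop}\label{prop:components}
Let $V_1,\dots,V_c$ be the components of a family,
and let $H_s$ be the span of~$V_s$.
The whole space is the orthogonal sum of the~$H_s$,
and $B_1\cap V_s,\dots,B_N\cap V_s$ is a family in~$H_s$.
If the original family is blocked, so is each of these.
\end{prop}
\begin{proof}
Vectors in different components are orthogonal, and $V$ spans the space.
Each $B_i\cap V_s$ is an orthonormal subset of~$H_s$.
For fixed~$i$ their sizes add up to $d=\sum_s\dim H_s$, so each is a basis.
A transversal of the family in~$H_s$
is also a transversal of the original family.
\end{proof}

The following example will show how far our bounds can be pushed.

\begin{exa}\label{exa:21}
Lison\v{e}k, Badzi\k{a}g, Portillo and Cabello~\cite{lbpc}
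found seven bases of~$\C^6$ on 21 vectors, each vector of multiplicity two.
One way to obtain such a family uses the hexacode,
a Hermitian self-dual code over~$\mathbb F_4$
of length~$6$, dimension~$3$ and minimum weight~$4$.

For each pair $\{i,j\}$ of coordinates there is a non-zero codeword
that vanishes at $i$ and~$j$, and hence nowhere else.
Read its non-zero entries as complex cube roots of unity and normalize,
to get a vector~$v_{ij}$.
For $j\neq k$, the codewords of $v_{ij}$ and~$v_{ik}$
overlap in three coordinates.
Three non-zero elements of~$\mathbb F_4$ with sum zero are distinct,
so $v_{ij}$ and~$v_{ik}$ are orthogonal in~$\C^6$.
The seven bases are the coordinate basis $\{e_1,\dots,e_6\}$
and the six sets $\{e_i\}\cup\{v_{ij};\ j\neq i\}$.
There is no transversal, as seven indices cannot be partitioned into pairs.

For $d\geq6$ one proceeds as in~\cite{zp,ceg05}.
Cover the $d$ coordinates by $\lceil d/6\rceil$ sets of six.
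Take the coordinate vectors, and the fifteen vectors~$v_{ij}$ for each set.
A coloring gives~$1$ to exactly one coordinate vector.
On a set of six that contains this coordinate,
it would give a transversal of the seven bases. Thus
\[
   m_d\leq d+15\lceil d/6\rceil \qquad(d\geq6).
\]
If $6$ divides~$d$, the sets are disjoint,
and we may unite the $i$th bases of all copies.
This is a family with $N=7$ and $n=7d/2$ that has no transversal.
\end{exa}

\section{Vectors versus bases}\label{sec:tradeoff}

\begin{prop}\label{prop:tradeoff}
A blocked family satisfies
\[
    N(n-3d)\geq n .
\]
If equality holds, all vectors have the same multiplicity~$k$, and $N=3k+1$.
\end{prop}

As in~\cite{ceg96,xcg,bwx}, we take one vector of the family as the state
and look at its neighbors.
The lower bounds of~\cite{xcg,bwx} count these neighbors.
We add up their probabilities instead.
This gives a quantity that can be summed over all $d$ states of a basis.
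The estimate we need is the following.
For $r\geq3$ put
\begin{equation}\label{eq:eps}
  \varepsilon_r=\frac{r-1}{r+1}
     \left(1+\frac{r}{\lfloor (r-1)^2/4\rfloor}\right)-1
  \ \geq\ \frac{2}{r-1}.
\end{equation}
The inequality comes from dropping the floor, and is an equality for odd~$r$.

\begin{lem}\label{lem:local}
Let $B_1,\dots,B_r$ be a family and $\psi$ a unit vector.
Let $U$ be the set of vectors of the family that are not orthogonal to~$\psi$.
If $U$ contains no transversal of at most two vectors, then $r\geq3$ and
\[
    \sum_{u\in U}|\ip u\psi|^2\ \geq\ 2+\varepsilon_r .
\]
\end{lem}
\begin{proof}
For $u\in U$, let $p(u)=|\ip u\psi|^2>0$
and let $k(u)$ be the multiplicity of~$u$ in this family.
By Parseval's identity $p$ sums to~$1$ over each $U\cap B_i$.
So $U$ is non-empty and
\begin{equation}\label{eq:parseval}
   \sum_{u\in U}k(u)p(u)=r .
\end{equation}
No single vector of~$U$ is a transversal, so $1\leq k(u)\leq r-1$.
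The labels of two neighbors in~$U$ are disjoint and do not cover all indices.
Therefore
\begin{equation}\label{eq:edge}
   k(u)+k(w)\leq r-1\qquad\text{for neighbors }u,w\in U .
\end{equation}

\emph{Step 1: two bases.}
Put $l(u)=r-1-k(u)$. Fix indices $i\neq j$ and an integer~$t$, and let
\[
  X=\{u\in U\cap(B_i\setminus B_j);\ k(u)\geq t\},\qquad
  Y=\{w\in U\cap(B_j\setminus B_i);\ l(w)\geq t\}.
\]
For $u\in X$, expand
\[
   \ip u\psi=\sum_{w\in B_j}\ip uw\ip w\psi .
\]
Consider a non-zero term. Then $w\in U$.
As $u\notin B_j$, we have $w\neq u$, so $w$ is a neighbor of~$u$.
Hence $w\notin B_i$, and $l(w)\geq k(u)\geq t$ by~\eqref{eq:edge}.
Thus only vectors $w\in Y$ contribute.
Writing $P_X$ and~$P_Y$ for the orthogonal projections onto the spans
of the orthonormal sets $X$ and~$Y$, we have shown that $P_X\psi=P_XP_Y\psi$.
So $\|P_X\psi\|\leq\|P_Y\psi\|$, that is%
\footnote{Inequalities of this kind between two bases
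   also underlie Aaronson's flow theory of hidden variables~\cite{aaronson}.}
\begin{equation}\label{eq:hall}
   \sum_{u\in X}p(u)\leq\sum_{w\in Y}p(w).
\end{equation}

\emph{Step 2: all pairs of bases.}
A vector~$u$ lies in $B_i\setminus B_j$ for exactly $k(u)(r-k(u))$
ordered pairs~$(i,j)$, and equally often in $B_j\setminus B_i$.
Put $q(u)=k(u)(r-k(u))p(u)$, which is positive.
Summing~\eqref{eq:hall} over all ordered pairs gives, for every~$t$,
\begin{equation}\label{eq:dominance}
   \sum_{u\in U,\ k(u)\geq t}q(u)\ \leq\sum_{u\in U,\ l(u)\geq t}q(u).
\end{equation}
For $t=r-1$ the sum on the right is empty. So $k(u)\leq r-2$ for all $u\in U$.
It follows that $r\geq3$, and that $k$ and~$l$
both take their values in $\{1,\dots,r-2\}$.

A decreasing function~$\varphi$ on this set can be written as
\[
   \varphi(x)=\varphi(1)-\sum_{t=2}^{x}\bigl(\varphi(t-1)-\varphi(t)\bigr),
\]
with non-negative terms in the sum.
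Thus \eqref{eq:dominance} implies
$\sum_u q(u)\varphi(k(u))\geq\sum_u q(u)\varphi(l(u))$, or equivalently
\begin{equation}\label{eq:symmetrized}
   2\sum_{u\in U}q(u)\varphi(k(u))
   \ \geq\ \sum_{u\in U}q(u)\bigl(\varphi(k(u))+\varphi(l(u))\bigr).
\end{equation}

\emph{Step 3: the choice of~$\varphi$.}
Let $\gamma=1+\varepsilon_r$ and take the decreasing function
\[
   \varphi(x)=\frac1x-\frac{\gamma}{r-x}.
\]
If $k$ and~$l$ are positive integers with $k+l=r-1$,
then $(r-k)(r-l)=kl+r$, and so
\[
   \varphi(k)+\varphi(l)
   =\frac{r-1}{kl}-\frac{\gamma(r+1)}{kl+r}
   =\frac{r+1}{kl+r}
     \left[\frac{r-1}{r+1}\Bigl(1+\frac r{kl}\Bigr)-\gamma\right].
\]
This is non-negative by~\eqref{eq:eps}, as $kl\leq\lfloor(r-1)^2/4\rfloor$.
By \eqref{eq:symmetrized} and~\eqref{eq:parseval},
\[
   0\leq\sum_{u\in U}q(u)\varphi(k(u))
    =\sum_{u\in U}p(u)\bigl(r-k(u)-\gamma k(u)\bigr)
    =r\Bigl(\sum_{u\in U}p(u)-1-\gamma\Bigr).\qedhere
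\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tradeoff}]
For $v\in V$ put
\[
    s(v)=\sum_{u\in V}|\ip uv|^2 .
\]
Since $\{v\}$ is not a transversal,
the $N-\mu(v)$ bases that do not contain~$v$ form a family.
That family has no transversal consisting of at most two neighbors of~$v$,
for adding~$v$ would give a transversal of the whole family
with at most three vectors.
So Lemma~\ref{lem:local} applies with $\psi=v$.
The vector~$v$ itself contributes a further~$1$ to~$s(v)$. We obtain
\[
   \mu(v)\leq N-3\qquad\text{and}\qquad s(v)\geq3+\varepsilon_{N-\mu(v)} .
\]
On the other hand, Parseval's identity gives
$\sum_{v\in B_i}s(v)=n$ for every~$i$.
Summing over~$i$ and using $\sum_v\mu(v)=Nd$, we find
\begin{equation}\label{eq:master}
   N(n-3d)\ \geq\ \sum_{v\in V}\mu(v)\,\varepsilon_{N-\mu(v)} .
\end{equation}

By~\eqref{eq:eps}, the term for~$v$ is at least $g(\mu(v))$,
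where $g(x)=2x/(N-1-x)$.
This function is strictly convex on $[0,N-1)$,
and the average multiplicity is $Nd/n\leq N-3$.
Jensen's inequality yields
\[
   N(n-3d)\ \geq\ n\,g(Nd/n)=\frac{2Ndn}{N(n-d)-n}.
\]
The denominator is positive, and in particular $n>d$.
Hence $(n-3d)\bigl(N(n-d)-n\bigr)\geq2dn$, which rearranges to
\[
   N(n-3d)(n-d)\geq n(n-d).
\]
This proves the inequality.
Equality forces equality in Jensen's inequality,
so all multiplicities equal $k=Nd/n$.
Dividing $N(n-3d)=n$ by~$n$ then gives $N-3k=1$.
\end{proof}

The families of Example~\ref{exa:21} attain equality with $k=2$.
Larger values of~$k$ would give blocked families with only $(3+1/k)d$ vectors.
We show that these do not exist.

\begin{prop}\label{prop:equality}
Suppose that in a family of $N=3k+1$ bases every vector has multiplicity~$k$.
Then $k\leq2$. If $k=2$, then $6$ divides~$d$.
\end{prop}
\begin{proof}
For a set~$S$ of $k$~indices, let $P_S$ be the orthogonal projection
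onto the span of the vectors with label~$S$.
Then $P_SP_T=0$ whenever $S$ and~$T$ are distinct and intersect,
and $\sum_{S\ni j}P_S=I$ for every index~$j$.

Let $S$ and~$T$ be disjoint, and let $F$ consist of the remaining $k+1$ indices.
For $j\in F$, insert $\sum_{R\ni j}P_R=I$ between $P_S$ and~$P_T$.
Only sets $R\subseteq F$ contribute, so
\[
    P_SP_T=\sum_{i\in F\setminus\{j\}}P_SP_{F\setminus\{i\}}P_T .
\]
As this holds for every $j\in F$,
the $k+1$ operators $P_SP_{F\setminus\{i\}}P_T$ are all equal. Therefore
\begin{equation}\label{eq:tl}
    P_SP_T=k\,P_SP_RP_T\qquad\text{for all pairwise disjoint }R,S,T .
\end{equation}

Fix $S$ with $P_S\neq0$. For $T$ disjoint from~$S$, put $E_T=k^2P_SP_TP_S$.
If $R,S,T$ are pairwise disjoint, two applications of~\eqref{eq:tl} give
\[
    P_SP_R=k\,P_SP_TP_R=k^2P_SP_TP_SP_R ,
\]
whence $E_R=E_TE_R$.
By symmetry $E_T=E_RE_T$, and taking adjoints, $E_T=E_TE_R$.
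So $E_T=E_R$, and this operator is a projection.

The complement of~$S$ has $2k+1$ elements.
Inside it, passing twice to a disjoint $k$-set
lets us exchange any element of~$T$ for any element outside~$T$.
Thus all~$E_T$ are the same projection~$E$.
Choose $j\notin S$ and sum over the sets $T\ni j$ that are disjoint from~$S$:
\[
    \binom{2k}{k-1}E=k^2P_S .
\]
Both $E$ and~$P_S$ are projections and $P_S\neq0$.
Hence $E=P_S$ and $\binom{2k}{k-1}=k^2$.
For $k\geq3$ this fails, as $\binom{2k}{k-1}\geq\binom{2k}2>k^2$.

For $k=2$ we have found $\tr P_S=4\tr(P_SP_T)$ for disjoint pairs $S$ and~$T$,
and this is also true if $P_S=0$.
So disjoint pairs have projections of equal rank.
Any two pairs of seven indices are disjoint from a common third pair,
so all ranks are equal.
Six of these projections add up to~$I$.
\end{proof}

We can now determine the minimum exactly for proofs that use few bases.

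\begin{cor}\label{cor:seven}
A family of at most seven bases without a transversal
has at least $7d/2$ vectors.
Such a family with exactly $7d/2$ vectors exists
if and only if $6$ divides~$d$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:tradeoff}, $n\geq3dN/(N-1)\geq7d/2$.
Equality requires $N=7$ and all multiplicities equal to two.
Now use Proposition~\ref{prop:equality} and Example~\ref{exa:21}.
\end{proof}

\section{An improved lower bound}\label{sec:ilb}

Call a blocked family \keyword{minimal}
if it is no longer blocked after any one basis is deleted.
Every blocked family can be reduced to a minimal one,
and this does not increase~$n$.

\begin{prop}\label{prop:fewbases}
A connected minimal blocked family satisfies $N\leq n-2d+2$.
\end{prop}

The proof compares the bases with the linear relations among the
rank-one projections~$P_v$ onto the vectors $v\in V$.
We first show that there are not too many such relations.
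The lemma is akin to the version of Kneser's theorem for products of codes
in~\cite{mz}; we give a direct proof.

\begin{lem}\label{lem:span}
For a family with $c$ components,
the real span~$\mathcal S$ of the projections~$P_v$
has dimension at least $2d-c$.
\end{lem}
\begin{proof}
We add the bases one at a time.
For a single basis, $c=d$ and $\dim\mathcal S=d$.

Suppose the claim holds for a family with $c$ components,
and let $\Pi_1,\dots,\Pi_c$ be the projections onto their spans.
Each element of~$\mathcal S$ commutes with each~$\Pi_s$.
Add a basis~$B$, and let $c'$ be the new number of components.

The projections~$P_b$ with $b\in B$ span an algebra $\mathcal D\cong\R^d$.
The elements of~$\mathcal D$ that commute with all~$\Pi_s$
form a subalgebra containing~$I$.
It is spanned by pairwise orthogonal non-zero projections $Q_1,\dots,Q_t$,
which correspond to a partition of~$B$.
This subalgebra contains $\mathcal S\cap\mathcal D$, so
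\begin{equation}\label{eq:gain}
   \dim(\mathcal S+\mathcal D)\geq(2d-c)+(d-t).
\end{equation}

Form a bipartite graph on the $t+c$ projections $Q_a$ and~$\Pi_s$,
by joining $Q_a$ to~$\Pi_s$ if $Q_a\Pi_s\neq0$.
These products are pairwise orthogonal projections,
so there are at most $d$~edges.
Hence the graph has at least $t+c-d$ connected components.
In each of them, the sum of the~$Q_a$ equals the sum of the~$\Pi_s$,
for both equal the sum of the products along its edges.
The ranges of these sums are pairwise orthogonal.
Each contains a vector of the enlarged family,
and each vector of the enlarged family lies in one of them.
Consequently $c'\geq t+c-d$.
With~\eqref{eq:gain} this gives $\dim(\mathcal S+\mathcal D)\geq2d-c'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fewbases}]
By minimality, for each~$j$ the family without~$B_j$
has a transversal~$T_j$ of at most three vectors.
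It meets $B_i$ exactly once for $i\neq j$.
It misses~$B_j$, since the whole family is blocked.

For $\lambda\in\R^N$ with $\sum_i\lambda_i=0$, define $x_\lambda\in\R^V$ by
$x_\lambda(v)=\sum_{i\in L(v)}\lambda_i$. Then
\[
   \sum_{v\in V}x_\lambda(v)P_v=\sum_i\lambda_iI=0
   \qquad\text{and}\qquad
   \sum_{v\in T_j}x_\lambda(v)=\sum_{i\neq j}\lambda_i=-\lambda_j .
\]
The first identity says that $x_\lambda$ is a linear relation among the~$P_v$.
The second says that $\lambda\mapsto x_\lambda$ is injective.
By Lemma~\ref{lem:span}, the space of relations
has dimension at most $n-(2d-1)$.
Thus $N-1\leq n-2d+1$.
\end{proof}

It remains to combine the upper and the lower bound on~$N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:blocked}, it suffices to prove the following.
\begin{quote}
Every blocked family has $n\geq3d+2$. If $d\geq5$, it has $n\geq3d+3$.
\end{quote}
We use induction on~$d$.
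For $d=1$ the only vector is a transversal, so no family is blocked.
Let $d\geq2$. We may assume that the family is minimal.

If it has $c\geq2$ components,
then Proposition~\ref{prop:components} and the induction hypothesis give
$n\geq3d+2c\geq3d+4$.
So assume that it is connected, and put $e=n-3d$.
Propositions \ref{prop:tradeoff} and~\ref{prop:fewbases} give $e\geq1$ and
\begin{equation}\label{eq:squeeze}
    3d+e\ \leq\ eN\ \leq\ e(d+e+2).
\end{equation}
For $e=1$ this reads $d\leq1$. Hence $e\geq2$, which is the first claim.
For $e=2$ it reads $d\leq6$.
This proves the second claim for $d\geq7$, and leaves two cases.

\begin{enumerate}
\item Suppose $d=6$ and $e=2$.
   Then $n=20$, and \eqref{eq:squeeze} forces $N=10$.
   So equality holds in Proposition~\ref{prop:tradeoff},
   and every vector has multiplicity~$3$.
   This contradicts Proposition~\ref{prop:equality}.

\item Suppose $d=5$ and $e=2$.
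   Then $n=17$, and \eqref{eq:squeeze} forces $N=9$.
   The multiplicities lie between $1$ and $N-3=6$ and add up to~$45$.
   From~\eqref{eq:eps} we compute:
   \[
   \renewcommand{\arraystretch}{1.3}
   \begin{array}{c|cccccc}
     \mu & 1&2&3&4&5&6\\ \hline
     \mu\,\varepsilon_{9-\mu}
        & \frac{8}{27}&\frac23&\frac97&2&4&6
   \end{array}
   \]
   Each entry is at least $(13\mu-12)/21$.
   So \eqref{eq:master} gives the contradiction
   \[
      18=Ne\ \geq\ \frac{13\cdot45-12\cdot17}{21}=\frac{127}{7}>18 .\qedhere
   \]
\end{enumerate}
\end{proof}

The bound persists when detectors are described
by projections of arbitrary rank.

\begin{cor}
Let $d\geq5$, and let $\mathcal P$ be a finite set of non-zero
orthogonal projections on~$\C^d$ whose ranks add up to at most $3d+2$.
Then there is a map $\mathcal P\to\{0,1\}$
under which no two mutually orthogonal members are both~$1$,
and every set of members with sum~$I$ contains a~$1$.
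\end{cor}
\begin{proof}
Choose an orthonormal basis of the range of each member,
and color the chosen vectors by Theorem~\ref{thm:main}.
Give a member the value~$1$ exactly if one of its chosen vectors has color~$1$.
Mutually orthogonal members have mutually orthogonal vectors,
and the vectors of members with sum~$I$ form a basis.
\end{proof}

\section{Conclusion and future research}

Together with the known construction, our result gives
\[
    3d+3\ \leq\ m_d\ \leq\ d+15\lceil d/6\rceil\qquad(d\geq6).
\]
As $m_d$ is subadditive, the ratio $m_d/d$ converges,
and its limit lies between $3$ and~$7/2$.
We have not been able to determine it.
Proposition~\ref{prop:equality} and Corollary~\ref{cor:seven}
lead us to conjecture that $m_d\geq7d/2$ in every dimension.
A first test is $d=12$, where now $39\leq m_{12}\leq42$.

The conjecture cannot be reached by sharpening Lemma~\ref{lem:local},
because that lemma is optimal for every odd $r=2k+1\geq5$.
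To see this, let $A$ be the disjointness matrix
of the $k$-subsets of $\{1,\dots,r\}$.
Its least eigenvalue is~$-k$~\cite{lovasz},
so there are vectors~$y_S$ with Gram matrix $(I+A/k)/\binom{2k}{k-1}$.
The function $S\mapsto[i\in S]-[j\in S]$ is an eigenvector of~$A$ for~$-k$,
so the unit vector $\psi=\sum_{S\ni j}y_S$ does not depend on~$j$.
Normalize each orthogonal set $\{y_S;\ S\ni j\}$ and complete it to a basis.
The added vectors are orthogonal to~$\psi$,
and no two $k$-sets cover all indices.
So the lemma applies, and the probabilities add up to exactly
$2+1/k=2+\varepsilon_r$.
A better slope therefore needs an argument that relates
the neighborhoods of different vectors,
as the proof of Proposition~\ref{prop:equality} does.

Finally, the original question remains open.
Our argument uses only that there is no coloring with at most three~$1$'s.
In dimension three this is too little, and the bounds $25\leq m_3\leq31$ stand.

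\end{document}
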